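\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\perm}{\textsc{Permutation}}
\newcommand{\lazy}{\textsc{LazyCancel}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Return of \perm: The Power of One Extra Server\\ in Online Transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online transportation problem, $k$ sites of a metric space each hold some number of servers. Clients arrive one by one, each must be given an unused server for good, and the total distance is to be minimized. No deterministic algorithm is better than $(2k-1)$-competitive. Chung, Pruhs and Uthaisombut showed in 2008 that one extra server per site lowers the deterministic ratio to polylogarithmic on hierarchically separated trees. On general metrics their algorithm needs randomization, and the deterministic question has remained open.

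We settle this question with a \emph{deterministic} $O(\log^2 k)$-competitive algorithm that uses one extra server per site, on any metric and for any capacities. More generally, with $q\ge 1$ extra servers per site, every randomized or fractional algorithm can be simulated deterministically at $1+O(1/q)$ times its cost. A converse also holds. Thus, on every metric and in the worst case over capacities, the best deterministic ratio with one extra server per site is within a constant factor of the best fractional ratio.

Our algorithm keeps a private solution with limited recourse, and uses a version of \perm{} to turn it into irrevocable decisions. The recourse is governed by a structural result of independent interest: every finite metric dominates the effective resistances of a network in which each point has constant length-weighted degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

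An instance of the \emph{online transportation} problem has a metric space $(X,d)$ and a set $S\subseteq X$ of $k$ \emph{sites}, where site $s$ holds $b(s)\ge 1$ servers. All of this is known in advance. Clients $c_1,\dots,c_T\in X$, with $T\le\sum_s b(s)$, then appear one at a time. Each must be assigned at once, and permanently, to a site that still has an unused server. The cost is the total distance between the clients and their sites, and $\OPT$ denotes the least cost of an offline assignment. The case $b\equiv1$ is online metric matching.

Even for online metric matching, deterministic algorithms cannot beat the ratio $2k-1$, which is attained by the \perm{} algorithm~\cite{KP93,KMV94}. Two remedies are known. The first is randomization, which gives ratio $O(\log^2k)$ against oblivious adversaries~\cite{BBGN14,KPS23}. The second is resource augmentation: Kalyanasundaram and Pruhs~\cite{KP00} obtained a deterministic constant ratio by doubling every capacity.

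Doubling is a high price when the sites are large. Chung, Pruhs and Uthaisombut~\cite{CPU08} therefore studied the smallest uniform augmentation, one more server at each site. They gave a deterministic polylogarithmic ratio on hierarchically separated trees (HSTs). For other metrics they sample a random tree, which brings back both the randomization and the oblivious adversary. Their work leaves the following question open: \emph{does one extra server per site give a deterministic polylogarithmic ratio on every metric?}

\begin{problem}[Online transportation with $q$ extra servers per site]
Let $q\ge1$ be an integer. The algorithm may assign up to $b(s)+q$ clients to site $s$. It is $\alpha$-competitive if its cost on every client sequence is at most $\alpha\cdot\OPT$, where $\OPT$ is computed with the original capacities $b$.
\end{problem}

Our first result answers the question.

\begin{theorem}\label{thm:general}
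With one extra server per site, online transportation has a deterministic $O(\log^2k)$-competitive algorithm on general metrics.
\end{theorem}

To our knowledge, the best previous deterministic bound in terms of $k$ alone was $O(k)$, achieved by algorithms that do not use the extra servers. Theorem~\ref{thm:general} comes from a general simulation of fractional algorithms.

\begin{definition}\label{def:frac}
A \emph{fractional algorithm} answers client $c_t$ with a probability vector $x_t$ on $S$ that depends only on $c_1,\dots,c_t$. It must keep $\sum_t x_t(s)\le b(s)$ at every site, and its cost is $\sum_t\sum_s x_t(s)\,d(c_t,s)$.
\end{definition}

The assignment probabilities of a randomized algorithm form a fractional algorithm whose cost is the expected cost. So the next theorem applies to randomized algorithms too.

\begin{theorem}\label{thm:round}
For every fractional algorithm and every integer $q\ge1$, there is a deterministic algorithm with $q$ extra servers per site whose cost on each client sequence is at most $1+161/q$ times the fractional cost.
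\end{theorem}

The loss does not depend on the metric, the number of sites or the capacities. In the other direction, a fixed number of extra servers gives no more power than fractional assignments do.

\begin{theorem}\label{thm:converse}
Fix $(X,d)$, $S$ and $q$. Suppose that for all capacities there is a deterministic $\alpha$-competitive algorithm with $q$ extra servers per site. Then for all capacities there is an $\alpha$-competitive fractional algorithm.
\end{theorem}

Hence, on every metric and in the worst case over capacities, the deterministic ratio with one extra server per site equals the fractional ratio up to a factor of $162$. On HSTs this determines the ratio in the setting of~\cite{CPU08}.

\begin{theorem}\label{thm:hst}
With one extra server per site, the best deterministic competitive ratio over HSTs with $k$ sites is $\Theta(\log k)$.
\end{theorem}

Our approach has parallels in the work of Gupta, Krishnaswamy and Sandeep~\cite{GKS20} on online metric matching with recourse. They separate the choice of servers from the way clients are connected to them, and show that \perm{} improves greatly when it may do a limited amount of re-matching. On the line, they account for cost through the discrepancy of each interval, and they keep the recourse low by canceling only some overlaps, in an asymmetric way.

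Our problem allows no recourse, so we re-match only in a private solution, which we call a \emph{plan}. The plan follows the fractional algorithm and cancels part of its discrepancy by re-matching. A version of \perm{} then serves the real clients, and it pays no more than the total distance moved in the plan.

The difficulty is that a general metric has no intervals, and replacing it by a tree would lose a growing factor. We use the cuts of a resistor network in their place. To keep the recourse cheap, effective resistances must be at most distances. To keep each site within one extra server, the network must have bounded degree, where a resistor counts for its conductance times its length. Our main technical step, Theorem~\ref{thm:network}, shows that both properties can be had on every metric.

\subsection{Related Work}

The closest work is that of Chung et al.~\cite{CPU08}, described above. Without augmentation, Harada and Itoh~\cite{HI24} gave the first deterministic $O(k)$-competitive algorithm for arbitrary capacities; see~\cite{AMPU25,SDR26,Jeang26} for later developments. Arndt, Ascher and Pruhs~\cite{AAP23} analyze the greedy algorithm when all capacities are multiplied by a constant.

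Meyerson, Nanavati and Poplawski~\cite{MNP06} gave the first polylogarithmic randomized algorithm for online metric matching. Bansal, Buchbinder, Gupta and Naor~\cite{BBGN14} improved it to $O(\log^2k)$, and Kalyanasundaram, Pruhs and Stein~\cite{KPS23} extended that bound to arbitrary capacities. The fractional guarantee of Section~\ref{sec:general} is therefore not new, and we prove it only for completeness.

The principle that re-matching can be simulated at the price of the distance moved is also known. It is used in~\cite{BBGN14} and stated in general by Arndt, Moseley, Pruhs and Uetz~\cite{AMPU25}. We need a variant that allows negative loads.

Resistor networks were applied to online algorithms by Coppersmith, Doyle, Raghavan and Snir~\cite{CDRS93}. Their generalized resistive inverse, which is Lemma~\ref{lem:cdrs} below, has bounded \emph{average} degree. We need bounded \emph{maximum} degree.

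\subsection{Outline}

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:perm} explains how \perm{} follows a plan. Section~\ref{sec:network} builds the network. Section~\ref{sec:round} uses it to compute the plan and proves Theorem~\ref{thm:round}. Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and Section~\ref{sec:lower} proves Theorems~\ref{thm:converse} and~\ref{thm:hst}.

\section{Preliminaries}\label{sec:prelims}

The sites are distinct points, and we assume $k\ge2$. We write $\one_u$ for the unit vector at a point $u$, $w(C)=\sum_{u\in C}w(u)$, $a^+=\max(a,0)$ and $H_k=\sum_{i\le k}1/i$. Inequalities between vectors are coordinatewise.

\medskip\noindent\textbf{Transportation norm.}
For a finitely supported vector $\mu$ on $X$ with sum zero, let $\|\mu\|$ be the least value of $\sum_i|a_i|\,d(u_i,v_i)$ over all ways of writing $\mu=\sum_ia_i(\one_{u_i}-\one_{v_i})$. This is a norm. If $\mu$ and $\nu$ are multisets of equal size, then $\|\mu-\nu\|$ is the cost of a cheapest perfect matching between them.

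\medskip\noindent\textbf{Networks.}
A \emph{network} $\kappa$ gives each unordered pair of distinct sites a conductance $\kappa_{uv}\ge0$. Its Laplacian is $L=\sum_{\{u,v\}}\kappa_{uv}(\one_u-\one_v)(\one_u-\one_v)^\top$. The \emph{effective resistance} is $R(u,v)=(\one_u-\one_v)^\top L^{\dagger}(\one_u-\one_v)$, where $L^\dagger$ is the pseudoinverse; it is infinite if $u$ and $v$ are not connected. The \emph{degree} of a site is
\[
\deg_\kappa(u)=\sum_{v\ne u}\kappa_{uv}\,d(u,v).
\]
We use three classical facts (see~\cite{LP16,Bapat10}).
\begin{enumerate}
\item[(R1)] $R$ obeys the triangle inequality and $R(u,v)\le1/\kappa_{uv}$. Adding conductance never increases $R$, and multiplying $\kappa$ by $a>0$ divides $R$ by $a$.
\item[(R2)] $R(u,v)=\sup_{f\in\mathbb R^S}\{2(f(u)-f(v))-f^\top Lf\}$. In particular, $R(u,v)$ is convex in $\kappa$.
\item[(R3)] (Kirchhoff.) Let the weight of a forest be the product of its conductances. Let $\tau$ be the total weight of spanning trees, and let $\tau(u|v)$ be the total weight of spanning forests with exactly two trees, one containing $u$ and the other $v$. In a connected network, $R(u,v)=\tau(u|v)/\tau$.
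\end{enumerate}

\section{The \perm{} algorithm}\label{sec:perm}

The classical \perm{} algorithm keeps an optimal offline matching in the background. Each arrival brings one new server into that matching, and the client is given this server. We let the background solution be more general.

\begin{definition}[Plan]
A \emph{plan} for capacities $b'\ge b$ is a sequence of vectors $y_0=0,y_1,\dots,y_T\in\mathbb Z^S$, where $y_t$ depends only on $c_1,\dots,c_t$, such that $y_t(S)=t$ and $y_t\le b'$. Its cost is $\sum_t\|y_t-y_{t-1}-\one_{c_t}\|$.
\end{definition}

We think of $y_t(s)$ as the planned load of $s$. It may decrease over time, and it may be negative. Algorithm~\ref{alg:perm} keeps the real load vector $\ell_t$ and pairs the servers that are free in the plan with those that are really free.

\begin{algorithm}[ht]
\caption{\perm{} (capacities $b'$, plan $y$)}\label{alg:perm}
\begin{algorithmic}[1]
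\State $\ell_0\gets0$
\For{each arriving client $c_t$}
\State find a cheapest perfect matching between the multisets $(b'-y_t)+\one_{c_t}$ and $b'-\ell_{t-1}$
\State assign $c_t$ to its partner $s_t$ in this matching, and set $\ell_t\gets\ell_{t-1}+\one_{s_t}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:perm}
Algorithm~\ref{alg:perm} respects the capacities $b'$, and its cost is at most the cost of the plan.
\end{lemma}
\begin{proof}
Both multisets have $b'(S)-t+1$ elements. The second consists of the unused servers, so $s_t$ has an unused server. The matching costs $\|y_t-\ell_{t-1}-\one_{c_t}\|$. Removing the pair $(c_t,s_t)$ leaves a perfect matching between $b'-y_t$ and $b'-\ell_t$. Therefore
\[
d(c_t,s_t)+\|y_t-\ell_t\|\le\|y_t-\ell_{t-1}-\one_{c_t}\|\le\|y_t-y_{t-1}-\one_{c_t}\|+\|y_{t-1}-\ell_{t-1}\|.
\]
Sum over $t$ and use $y_0=\ell_0$.
\end{proof}

\section{Networks of bounded degree}\label{sec:network}

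This section proves the structural result on which our recourse rule rests.

\begin{theorem}\label{thm:network}
Every finite metric $(S,d)$ has a network $\kappa$ such that $R(u,v)\le d(u,v)$ for all $u,v\in S$ and $\deg_\kappa(u)<161$ for all $u\in S$.
\end{theorem}

On the line, it suffices to join consecutive sites by resistors whose resistance is their distance. For a general metric we begin with the known bound on the average degree. We then extend it to every weighted average, and finish by convexity.

\begin{lemma}[Coppersmith et al.~\cite{CDRS93}]\label{lem:cdrs}
Every nonempty $Z\subseteq S$ has a network on $Z$ with $R(u,v)\le d(u,v)$ for all $u,v\in Z$ and $\sum_{\{u,v\}}\kappa_{uv}\,d(u,v)=|Z|-1$.
\end{lemma}
\begin{proof}
The case $|Z|=1$ is trivial. Otherwise let $D(\kappa)=\sum_{\{u,v\}}\kappa_{uv}d(u,v)$. The function $\tau(\kappa)e^{-D(\kappa)}$ on $\kappa\ge0$ is continuous, positive somewhere, and tends to zero at infinity. So it has a maximizer, and $\tau>0$ there. Deleting the edge $uv$ from the spanning trees that contain it shows that $\partial\tau/\partial\kappa_{uv}=\tau(u|v)$. By (R3), the derivative of $\ln\tau-D$ in $\kappa_{uv}$ is $R(u,v)-d(u,v)$, and at the maximizer this is at most $0$. Since $\tau$ is homogeneous of degree $|Z|-1$, optimality under scaling gives $D(\kappa)=|Z|-1$.
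\end{proof}

\begin{lemma}\label{lem:weighted}
For all positive weights $\lambda\in\mathbb R^S$ there is a network on $S$ with $R\le d$ and
\[
\sum_u\lambda(u)\deg_\kappa(u)\le160\,\lambda(S).
\]
\end{lemma}
\begin{proof}
The idea is to let lighter sites stand in for heavier ones. Scale the weights so that the smallest is $1$, and let $\lev(u)=\lceil\log_4\lambda(u)\rceil$. For $j\ge0$ let $S_j=\{u:\lev(u)\le j\}$, which is nonempty. Let $\pi_j(u)$ be a site of $S_j$ nearest to $u$, so that $\pi_j(u)=u$ when $j=\lev(u)$. Put
\[
Z_j=\{\pi_j(u):\lev(u)\ge j\}\subseteq S_j.
\]
We add up the conductances of two kinds of networks.
\begin{enumerate}
\item For each nonempty $Z_j$, take the network of Lemma~\ref{lem:cdrs} on $Z_j$.
\item For each site $u$, with $l=\lev(u)$, take the following \emph{chain}. For each $1\le j\le l$ with $\pi_j(u)\ne\pi_{j-1}(u)$, join these two sites with conductance $2^{l-j}/d(\pi_j(u),\pi_{j-1}(u))$.
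\end{enumerate}

\emph{Resistances.} Let $l=\lev(u)\ge m=\lev(v)$. For $m\le j\le l$ we have $v\in S_j$, so $d(u,\pi_j(u))\le d(u,v)$. Hence for $m<j\le l$, the $j$th resistor of the chain of $u$, if present, has length at most $2d(u,v)$ and resistance at most $2^{j-l}\cdot2d(u,v)$. By (R1), summing along the chain gives $R(u,\pi_m(u))\le4d(u,v)$. Both $\pi_m(u)$ and $v=\pi_m(v)$ lie in $Z_m$, so
\[
R(\pi_m(u),v)\le d(\pi_m(u),v)\le2d(u,v).
\]
Thus $R(u,v)\le6d(u,v)$.

\emph{Degrees.} A resistor with both ends in $S_j$ contributes at most $2\cdot4^j$ times its conductance times its length to $\sum_u\lambda(u)\deg_\kappa(u)$. So the network on $Z_j$ contributes at most $2\cdot4^j|Z_j|$. We cover this by charging $2\cdot4^j$ to each site of level at least $j$. Each site also pays for its own chain. The total charge to a site $u$ of level $l$ is at most
\[
\sum_{j=0}^{l}2\cdot4^j+\sum_{j=1}^{l}2\cdot4^j\cdot2^{l-j}\le\Big(\frac83+4\Big)4^l\le\frac{80}{3}\lambda(u).
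\]
Multiplying all conductances by $6$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
By (R2), the networks with $R\le d$ form a convex set. Degrees are linear in $\kappa$, so the degree vectors of these networks form a nonempty convex set $\mathcal D\subseteq\mathbb R^S$. Suppose that $\mathcal D$ misses the open convex set $\mathcal O=\{g:g(u)<161\text{ for all }u\}$. Then some $\lambda\ne0$ satisfies $\langle\lambda,g'\rangle\ge\langle\lambda,g\rangle$ for all $g'\in\mathcal D$ and $g\in\mathcal O$. Since $\mathcal O$ is unbounded below in each coordinate, $\lambda\ge0$. Hence $\langle\lambda,g'\rangle\ge161\lambda(S)$ for all $g'\in\mathcal D$.

Now apply Lemma~\ref{lem:weighted} to the weights $\lambda(u)+\eta$ with $\eta>0$. It gives $g'\in\mathcal D$ with $\langle\lambda,g'\rangle\le160(\lambda(S)+k\eta)$, a contradiction for small $\eta$.
\end{proof}

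\section{Rounding with limited recourse}\label{sec:round}

We now prove Theorem~\ref{thm:round}. Fix a fractional algorithm. Let $z_t=\sum_{i\le t}x_i\le b$ be its load vector, let $f_t=\sum_sx_t(s)d(c_t,s)$ be its cost for client $c_t$, and let $F=\sum_tf_t$. By Lemma~\ref{lem:perm}, we only need a plan for the capacities $b+q$ that costs at most $(1+161/q)F$.

The line shows what to aim for. For an interval between consecutive sites, call the planned load minus the fractional load to its left the \emph{discrepancy} of the interval. Suppose we re-match across an interval only when its discrepancy leaves the window $[-\frac14,\frac54]$. The error at a site is a difference of two discrepancies, so it stays below $2$, and one extra server is enough. The window is wider than $1$, so a re-match is reversed only after the fractional solution has itself moved a constant amount across the interval.

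\medskip\noindent\textbf{The potential.}
Fix the network of Theorem~\ref{thm:network}, and view $R$ as a symmetric matrix with zero diagonal. For $w\in\mathbb R^S$ with $w(S)=1$, define
\[
\Phi(w)=-\tfrac12\,w^\top Rw.
\]
For any $g$ with $g(S)=0$, expanding gives
\begin{equation}\label{eq:expand}
\Phi(w+g)=\Phi(w)-g^\top Rw-\tfrac12\,g^\top Rg.
\end{equation}
Fix any site $o$. We evaluate $\Phi$ at $w=\one_o+y-z$, where $y$ and $z$ are the planned and fractional loads. The offset $\one_o$ produces the asymmetric window. Indeed, by~\eqref{eq:cuts} below, a set of sites that avoids $o$ is penalized only when its discrepancy is outside $[0,1]$.

\subsection{Algorithm \lazy}

Let $\eps=2q/161$. Algorithm~\ref{alg:lazy} first places the new client in the plan. It then moves units of planned load for as long as the drop in potential pays for $\eps$ times the distance moved.

\begin{algorithm}[ht]
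\caption{\lazy{} (fractional assignments $x_t$)}\label{alg:lazy}
\begin{algorithmic}[1]
\State $y\gets0$ and $w\gets\one_o$
\For{each arriving client $c_t$}
\State choose $s\in S$ minimizing $\eps\,d(c_t,s)+\Phi(w+\one_s-x_t)$\label{line:choose}
\State $y\gets y+\one_s$ and $w\gets w+\one_s-x_t$ \Comment{now $w=\one_o+y-z_t$}
\While{some $u\ne v$ satisfy $\Phi(w-\one_u+\one_v)+\eps\,d(u,v)\le\Phi(w)$}
\State $y\gets y-\one_u+\one_v$ and $w\gets w-\one_u+\one_v$ \Comment{re-match one unit}
\EndWhile
\State $y_t\gets y$ and $w_t\gets w$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Bounding the cost}

The first lemma says that rounding one client at random raises the expected potential by at most that client's fractional cost.

\begin{lemma}\label{lem:noise}
Let $w(S)=1$, draw $s$ from $x_t$, and let $g=\one_s-x_t$. Then $\E\,\Phi(w+g)=\E\,\Phi(w-g)\le\Phi(w)+f_t$.
\end{lemma}
\begin{proof}
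We have $\E\,g=0$. Since $R(s,s)=0$, we also have $\E\,g^\top Rg=-x_t^\top Rx_t$. By~\eqref{eq:expand}, both expectations equal $\Phi(w)+\frac12x_t^\top Rx_t$. Finally, $R(u,v)\le d(u,v)\le d(c_t,u)+d(c_t,v)$ gives $x_t^\top Rx_t\le2f_t$.
\end{proof}

The potential can be negative, but only by an amount that the fractional algorithm has already paid. The first step of the proof is the standard derivation of the hypermetric inequality for a sum of cut metrics~\cite{DL97}.

\begin{lemma}\label{lem:floor}
For every $y\in\mathbb Z^S$ with $y(S)=t$, we have $\Phi(\one_o+y-z_t)\ge-\sum_{i\le t}f_i$.
\end{lemma}
\begin{proof}
Group the two-tree forests in (R3) by the vertex set $C$ of the tree that does not contain $o$. This gives numbers $\alpha_C\ge0$ such that $R(u,v)$ is the sum of $\alpha_C$ over the sets $C$ containing exactly one of $u$ and $v$. So whenever $w(S)=1$,
\begin{equation}\label{eq:cuts}
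\Phi(w)=-\sum_C\alpha_C\,w(C)\,w(S\setminus C)=\sum_C\alpha_C\,w(C)\big(w(C)-1\big).
\end{equation}
In particular, $\Phi$ is nonnegative on integer vectors with sum $1$.

Now let $w=\one_o+y-z_t$, and draw $s_i$ from $x_i$ independently for $i\le t$. The vector
\[
w'=w-\sum_{i\le t}(\one_{s_i}-x_i)=\one_o+y-\sum_{i\le t}\one_{s_i}
\]
is integral with sum $1$. Applying Lemma~\ref{lem:noise} once for each $i$ gives $0\le\E\,\Phi(w')\le\Phi(w)+\sum_{i\le t}f_i$.
\end{proof}

\begin{lemma}\label{lem:cost}
Each while loop of Algorithm~\ref{alg:lazy} terminates, and $\sum_t\|y_t-y_{t-1}-\one_{c_t}\|\le(1+2/\eps)F$.
\end{lemma}
\begin{proof}
Each re-match lowers $\Phi$ by at least $\eps\min_{u\ne v}d(u,v)>0$. During the loop for $c_t$, the potential is bounded below by Lemma~\ref{lem:floor}. So the loop terminates.

Let $s$ be the site chosen for $c_t$ in line~\ref{line:choose}, and let $M_t$ be $d(c_t,s)$ plus the total length of the re-matches that follow. Then $\|y_t-y_{t-1}-\one_{c_t}\|\le M_t$. Write $w_0=\one_o$. The minimum in line~\ref{line:choose} is at most the average over $s$ drawn from $x_t$, so Lemma~\ref{lem:noise} bounds it by $\eps f_t+\Phi(w_{t-1})+f_t$. Each re-match then lowers $\Phi$ by at least $\eps$ times its length. Hence
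\[
\eps M_t+\Phi(w_t)\le(1+\eps)f_t+\Phi(w_{t-1}).
\]
We have $\Phi(w_0)=0$, and $\Phi(w_T)\ge-F$ by Lemma~\ref{lem:floor}. Summing over $t$ gives $\eps\sum_tM_t\le(2+\eps)F$.
\end{proof}

\subsection{Bounding the load}

The error at a site can be read off from the effect of the re-matches that leave it. This is a form of the classical identity for the product of the Laplacian and the resistance matrix (see~\cite{Bapat10}).

\begin{lemma}\label{lem:identity}
If $w(S)=1$, then for every site $u$,
\[
\sum_{v\ne u}\kappa_{uv}\big(\Phi(w-\one_u+\one_v)-\Phi(w)\big)=2\big(1-w(u)\big).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:expand}, the assumption $w(S)=1$, and the definition of $R$,
\begin{align*}
\Phi(w-\one_u+\one_v)-\Phi(w)&=\sum_{p\in S}w(p)\big(R(u,p)-R(v,p)+R(u,v)\big)\\
&=2\sum_{p\in S}w(p)\,(\one_u-\one_v)^\top L^\dagger(\one_u-\one_p)\\
&=2\,(\one_u-\one_v)^\top L^\dagger(\one_u-w).
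\end{align*}
Since $\sum_{v\ne u}\kappa_{uv}(\one_u-\one_v)=L\one_u$, the sum in the lemma equals $2\,\one_u^\top LL^\dagger(\one_u-w)$. The network is connected and $\one_u-w$ has sum zero, so $LL^\dagger(\one_u-w)=\one_u-w$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:load}
For every $t$ and every site $u$, we have $y_t(u)\le b(u)+q$.
\end{lemma}
\begin{proof}
When the while loop stops, $\Phi(w_t-\one_u+\one_v)-\Phi(w_t)>-\eps\,d(u,v)$ for all $v\ne u$. Multiply by $\kappa_{uv}$ and sum over $v$. By Lemma~\ref{lem:identity} and Theorem~\ref{thm:network},
\[
2\big(1-w_t(u)\big)\ge-\eps\deg_\kappa(u)>-2q.
\]
So $y_t(u)\le z_t(u)+w_t(u)<b(u)+q+1$. Both $y_t(u)$ and $b(u)+q$ are integers, which gives the claim.
\end{proof}

This step needs the maximum degree to be bounded. For example, a star with unit resistors satisfies Lemma~\ref{lem:cdrs} for its own metric. In that network, the vector with $w=-\eps/4$ at each leaf triggers no re-match, although $w=1+(k-1)\eps/4$ at the center.

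\begin{proof}[Proof of Theorem~\ref{thm:round}]
The vectors $y_t$ are integral, have sum $t$, and are computed online and deterministically. By Lemma~\ref{lem:load} they form a plan for the capacities $b+q$. By Lemma~\ref{lem:cost} this plan costs at most $(1+2/\eps)F=(1+161/q)F$. Run Algorithm~\ref{alg:perm} on it and apply Lemma~\ref{lem:perm}.
\end{proof}

\section{Online transportation on general metrics}\label{sec:general}

Theorem~\ref{thm:general} follows by applying Theorem~\ref{thm:round} to the randomized algorithm of~\cite{KPS23}. For completeness we give a short fractional algorithm with the same guarantee, in the style of~\cite{BBGN14}.

\medskip\noindent\textbf{Step 1: Trees.}
An HST is a rooted tree with leaf set $S$ and a label $\Gamma(v)$ at each node. Leaves have label $0$, internal nodes have positive labels, and a child's label is at most half its parent's. The distance between two leaves is the label of their lowest common ancestor.

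\begin{theorem}[Fakcharoenphol, Rao and Talwar~\cite{FRT04}]\label{thm:frt}
Every metric $(S,d)$ on $k$ points has a finitely supported distribution over HST metrics $d'$ on $S$ such that $d'\ge d$ always, and $\E\,d'(u,v)\le O(\log k)\,d(u,v)$ for all $u,v$.
\end{theorem}

\noindent\textbf{Step 2: A fractional algorithm on HSTs.}
As in the tree algorithms of~\cite{BBGN14,GKS20}, only the excess of a subtree is sent outside it. We spread this excess as evenly as possible.

\begin{lemma}\label{lem:tree}
On an HST with clients at the leaves, there is a $2H_k$-competitive fractional algorithm.
\end{lemma}
\begin{proof}
Identify each node $v$ with the set of leaves below it. Let $n_t(v)$ be the number of clients among $c_1,\dots,c_t$ that lie in $v$, and let $e_t(v)=(n_t(v)-b(v))^+$. Put $m_t(v)=n_t(v)$ if $v$ is a leaf. Otherwise let $m_t(v)$ be the sum of $e_t$ over the children of $v$.

\emph{The algorithm.} At time $t$, process the nodes from the leaves up. For $s\in v$, let $\rho^v_t(s)$ be $b(s)$ minus the load placed on $s$ by the nodes strictly below $v$. Node $v$ places on $s$ the load
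\[
a^v_t(s)=\min\{h^v_t,\rho^v_t(s)\},\qquad\text{where}\quad h^v_t=\sup\Big\{h\ge0:\sum_{s\in v}\min\{h,\rho^v_t(s)\}\le m_t(v)\Big\}\in[0,\infty].
\]
Thus $v$ places either $m_t(v)$ or all its remaining capacity, whichever is smaller. By induction, $v$ and its descendants together place $\min\{n_t(v),b(v)\}$. So the total load $z_t$ satisfies $z_t\le b$ and $z_t(S)=t$.

Each $m_t(v)$ is nondecreasing in $t$. If $\rho^v_t$ is nonincreasing in $t$, then $h^v_t$ is nondecreasing, and the capacity $(\rho^v_t(s)-h^v_t)^+$ left after $v$ is nonincreasing. By induction from the leaves, this holds at every node. Hence $z_t\ge z_{t-1}$, and $x_t=z_t-z_{t-1}$ defines a fractional algorithm.

\emph{Its cost.} At time $t$, only nodes containing $c_t$ change their loads. If such a node $v$ also contains $s$, then $d(c_t,s)\le\Gamma(v)$. So the total cost is at most
\[
\sum_v\Gamma(v)\sum_{s\in v}\sum_t\big(a^v_t(s)-a^v_{t-1}(s)\big)^+.
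\]
Fix $v$. The sequence $a^v_t(s)$ starts at $0$ and is the minimum of a nondecreasing and a nonincreasing sequence. It therefore rises and then falls, and its total increase is its peak $P(s)=\max_ta^v_t(s)$.

Take $i$ sites with the largest peaks, and let $P_i$ be the smallest of their peaks. Let $t$ be the first time at which one of them attains its peak. Then $h^v_t\ge P_i$. Each of the $i$ sites attains its peak at time $t$ or later, so each has $\rho^v_t(s)\ge P_i$. Hence $iP_i\le m_t(v)\le m_T(v)$. Summing over $i$ gives $\sum_{s\in v}P(s)\le H_k\,m_T(v)$. The cost is therefore at most
\[
H_k\sum_v\Gamma(v)\,m_T(v)=H_k\sum_{u\ne\text{root}}\Gamma(\mathrm{parent}(u))\,e_T(u).
\]
An optimal assignment sends at least $e_T(u)$ clients out of each $u$. For one client, the labels of the parents of the nodes it leaves sum to at most twice its cost, because labels at least double going up. So the last sum is at most $2\,\OPT$.
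\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Replace each client by its nearest site. The total displacement is at most $\OPT$, so the new instance has optimum at most $2\,\OPT$. Run the algorithm of Lemma~\ref{lem:tree} on this instance in every tree of Theorem~\ref{thm:frt}, and let $x_t$ be the average of the resulting vectors under the distribution. This is a fractional algorithm. Its cost on the original clients is at most
\[
\OPT+2H_k\cdot O(\log k)\cdot2\,\OPT=O(\log^2k)\cdot\OPT.
\]
Apply Theorem~\ref{thm:round} with $q=1$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

When capacities are large, a fixed number of extra servers becomes negligible. This gives the converse to Theorem~\ref{thm:round}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Fix $b$. Consider all maps that send each client sequence $(c_1,\dots,c_t)$ with $t\le b(S)$ to a probability vector $x_t$ on $S$. They form a product of simplices, which is compact by Tychonoff's theorem. Let $\mathcal A_N$ be the set of maps that, on every sequence, have load at most $b(s)+q/N$ at each site and cost at most $\alpha\cdot\OPT$. These sets are closed, and $\mathcal A_{N+1}\subseteq\mathcal A_N$.

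Each $\mathcal A_N$ is nonempty. To see this, run the deterministic algorithm for the capacities $Nb$, give it $N$ copies of each client, and let $x_t(s)$ be the fraction of the copies of $c_t$ sent to $s$. The load at $s$ is at most $(Nb(s)+q)/N$. The copied instance has optimum at most $N\cdot\OPT$, so the fractional cost is at most $\alpha\cdot\OPT$.

By compactness, some map lies in every $\mathcal A_N$. It is an $\alpha$-competitive fractional algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hst}]
The upper bound follows from Lemma~\ref{lem:tree} and Theorem~\ref{thm:round}. Clients that are not at sites are first moved to their nearest site, as in the proof of Theorem~\ref{thm:general}.

For the lower bound we use the usual instance on the uniform metric (compare~\cite{MNP06}), which is an HST. Let all distances and capacities be $1$, and fix a fractional algorithm. Send two clients to the same site, which costs the algorithm at least $1$. Then, while $j\ge2$ sites have had no client, send a client to the one among them with the largest load.

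At that moment $k-j+1$ clients have arrived, and the other $k-j$ sites hold load at most $k-j$. So the chosen site has load at least $1/j$, and the new client costs at least $1/j$. The total cost is at least $H_{k-1}$, while $\OPT=1$. By Theorem~\ref{thm:converse}, for any fixed $q$, no ratio below $H_{k-1}$ is achievable deterministically for all capacities with $q$ extra servers per site.
\end{proof}

\section{Conclusion and Open Questions}

One extra server per site removes the need for randomization in online transportation, on every metric and at a constant-factor loss. Our results leave the worst-case ratio on general metrics between $\Omega(\log k)$ and $O(\log^2k)$. By Theorems~\ref{thm:round} and~\ref{thm:converse}, this gap is entirely a question about fractional algorithms, and any improved randomized bound transfers at once.

We have not tried to optimize the constant $161$. We have also not bounded the running time of \lazy, and it would be useful to have a version that provably makes few re-matches per client. Finally, one may ask what ratio is possible when the algorithm has only $\delta k$ extra servers in total, for a small $\delta>0$, and can choose where to put them.

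\end{document}
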